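\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\vol{\mathop{\mathrm{Vol}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}

\title[An effective criterion for Chow stability]{An effective criterion for Chow stability of polarized toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ono showed that a polarized toric manifold $(X,L^k)$ can be Chow semistable only if the integer points of its polytope have the same barycenter as the polytope. When $c_1(L)$ contains a K\"ahler metric of constant scalar curvature, the converse is known for sufficiently large $k$. We prove the converse beyond a level given by three numerical invariants of $(X,L)$ and a dimensional constant. We also show that the existence of such a metric can be certified by Chow weights at a single level. For surfaces we obtain an explicit level which does not involve the degree or the Picard number. In each dimension $n\ge5$ no bound of the latter kind exists.
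\end{abstract}

\maketitle

\section{Introduction}

Chow stability is a property of one projective embedding, whereas the theorems that relate it to K\"ahler geometry are asymptotic. Let $(X,L)$ be a polarized manifold with a constant scalar curvature K\"ahler (cscK) metric in $c_1(L)$. If its automorphism group is discrete, then $(X,L^k)$ is Chow stable for large $k$ by Donaldson \cite{d1}. In general it is Chow polystable for large $k$ provided certain integral invariants vanish, by Mabuchi \cite{m} and Futaki \cite{f1}. This proviso cannot be dropped \cite{osy}. The subject of this paper is how large $k$ has to be when $X$ is toric.

Let $\Delta\subset\R^n$ be an integral Delzant polytope with barycenter ${\bf b}$, and let $(X,L)$ be the associated polarized toric manifold. Put $E(k)=\#(k\Delta\cap\Z^n)$. Ono \cite{o1} proved that Chow semistability of $(X,L^k)$ forces
\begin{equation}\label{ono}
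\sum_{a\in k\Delta\cap\Z^n}a=kE(k)\,{\bf b}.
\end{equation}
By \cite{f2}, the validity of \eqref{ono} for all $k$ amounts to the vanishing of Futaki's invariants on the torus. The known converse is as follows.

\begin{thm}[\cite{m,f1,f2}, \cite{ly}]\label{known}
If $c_1(L)$ contains a cscK metric and \eqref{ono} holds for all $k$, then $(X,L^k)$ is Chow polystable for all sufficiently large $k$.
\end{thm}

Lee and Yotsutani \cite{ly} gave a combinatorial proof, estimating lattice sums by a partition of unity. Li, Sheng and Yao \cite{lsy} simplified the estimate and applied it to optimal destabilizers. These works treat a fixed polytope as $k\to\infty$.

To state our results we need some notation. Let $d\sigma$ be the lattice measure on $\partial\Delta$, and put
\[
d=L^n,\qquad s=\frac{\sigma(\partial\Delta)}{\vol(\Delta)}=\frac{-nK_X\cdot L^{n-1}}{L^n},\qquad
\tau=\min\{t\ge1\mid tL-K_X\text{ is nef}\}.
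\]
For a continuous convex function $f$ on $\Delta$, Donaldson's functional \cite{d2} and the normalized Chow weight at level $k$ are
\begin{align*}
\cL(f)&=\int_{\partial\Delta}f\,d\sigma-s\int_\Delta f\,dv,\\
\cL_k(f)&=\frac2{k^{n-1}}\Big\{\sum_{a\in k\Delta\cap\Z^n}f(a/k)-\frac{E(k)}{\vol(\Delta)}\int_\Delta f\,dv\Big\}.
\end{align*}
Let $\mathcal C$ be the set of nonzero continuous convex functions with $f\ge f({\bf b})=0$. Define the stability margins
\[
\delta=\inf_{f\in\mathcal C}\frac{\cL(f)}{s\int_\Delta f\,dv},\qquad
\delta_k=\inf_{f\in\mathcal C}\frac{\cL_k(f)}{s\int_\Delta f\,dv}.
\]
The margin $\delta$ is unchanged when $L$ is replaced by a power. When the Futaki invariant vanishes, $\delta>0$ is equivalent to the existence of a cscK metric. Our main theorem compares the two margins uniformly over all Delzant polytopes.

\begin{thm}\label{main}
There is a constant $C$, depending only on $n$, with the following properties.
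\begin{enumerate}
\item If $k\ge C\tau$, then $\delta_k\ge\delta-C\tau^2/(sk)$.
\item If $k\ge Cd^3$, then $\delta_k\le\delta+Cd\,k^{-1/3}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
There is a constant $C$, depending only on $n$, with the following properties.
\begin{enumerate}
\item Suppose that $c_1(L)$ contains a cscK metric and $k\ge C\tau^2/(s\delta)$. Then $(X,L^k)$ is Chow polystable if and only if \eqref{ono} holds for this $k$.
\item Suppose that $\delta\ne0$ and $k\ge C(d/|\delta|)^3$. Then $(X,L^k)$ is Chow polystable if $\delta>0$ and \eqref{ono} holds, and is Chow unstable otherwise.
\item The class $c_1(L)$ contains a cscK metric if and only if its Futaki invariant vanishes and $\delta_k>Cd\,k^{-1/3}$ for some $k\ge Cd^3$.
\end{enumerate}
\end{cor}

For surfaces a different method removes $s$ and gives explicit constants.

\begin{thm}\label{surf}
Let $n=2$ and $k\ge(\tau+20)/2$. Then $\delta_k\ge\delta-(\tau+20)/(2k)$. In particular, if $c_1(L)$ contains a cscK metric and
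\[
k>\frac{\tau+20}{2\delta},
\]
then $(X,L^k)$ is Chow polystable if and only if \eqref{ono} holds.
\end{thm}

The linear dependence on $\tau$ here is optimal. In higher dimensions $s$ cannot be removed, and its exponent in Corollary \ref{cor}(1) is asymptotically optimal as $n\to\infty$.

\begin{thm}\label{sharp}
There are polarized toric manifolds with cscK metrics, satisfying \eqref{ono} for all $k$ and $\delta\ge1/(2n+1)$, of the following kinds.
\begin{enumerate}
\item Surfaces with any prescribed integer $\tau\ge1$ which are Chow unstable for all $k\le(\tau-2)/3$.
\item For each $n\ge5$, manifolds with $\tau=1$ and $s$ arbitrarily small which are Chow unstable for all $k\le c\,s^{-(m-1)/(m+1)}$. Here $m=\lfloor(n-1)/2\rfloor$, and $c>0$ depends only on $n$.
\end{enumerate}
\end{thm}

We do not decide whether $s$ can be removed in dimensions $3$ and $4$. Nor do we decide Chow stability in the borderline case $\delta=0$.

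Section 2 collects the stability criteria and some elementary bounds. In Section 3 we prove a trapezoid inequality for Delzant polytopes with dimensional constants, and deduce Theorem \ref{main}. Section 4 treats surfaces and ends with the examples.

\section{Preliminaries}

Write $\Delta=\{\ell_j\ge0\text{ for all }j\}$, where $\ell_j=\langle v_j,\cdot\rangle+c_j$ and $v_j$ is the primitive inward normal of the facet $F_j$. The measure $d\sigma$ on $F_j$ is fixed by $dv=\pm d\sigma\wedge d\ell_j$. All convex functions below are continuous. The letter $C$ denotes positive constants depending only on $n$, which may change from line to line.

We call $(X,L^k)$ Chow semistable if the closure of the $SL(E(k))$-orbit of its Chow form avoids the origin, Chow polystable if this orbit is closed, and Chow unstable if it is not semistable.

\begin{prop}[cf.\ \cite{o2,ly,lsy}]\label{chow}
If $(X,L^k)$ is Chow semistable, then $\cL_k(f)\ge0$ for every convex $f$. If \eqref{ono} holds and $\delta_k>0$, then $(X,L^k)$ is Chow polystable.
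\end{prop}

\begin{proof}
A one-parameter subgroup of the diagonal torus $H$ is given by a function $z$ on $\Delta\cap k^{-1}\Z^n$. Let $f_z$ be its lower convex envelope. By \cite{ksz,gkz}, the Hilbert--Mumford weight is a positive multiple of
\[
\frac1{E(k)}\sum z-\frac1{\vol(\Delta)}\int_\Delta f_z\,dv.
\]
If $z$ is the restriction of a convex $f$, then $f_z\ge f$, which gives the first assertion.

Condition \eqref{ono} says that $\cL_k$ vanishes on affine functions. Under the second hypothesis the displayed expression is therefore positive for every non-affine $z$, and the $H$-orbit is closed. The torus of $X$, lifted to $SL(E(k))$, fixes the Chow form. Its weights are distinct, so its centralizer is $H$. By Luna's criterion \cite{lu}, the $SL(E(k))$-orbit is closed.
\end{proof}

\begin{prop}[\cite{d2,cls,cc}]\label{csck}
The class $c_1(L)$ contains a cscK metric if and only if $\cL$ vanishes on affine functions and $\delta>0$.
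\end{prop}

The restriction of $\cL$ to affine functions is the Futaki invariant of the torus. The second condition is usually written as $\cL(f)\ge\lambda\int_{\partial\Delta}f\,d\sigma$ on $\mathcal C$ for some $\lambda>0$. The two forms are related by $\lambda=\delta/(1+\delta)$.

We will use polar coordinates about the barycenter:
\begin{equation}\label{polar}
\int_\Delta f\,dv=\sum_j\ell_j({\bf b})\int_{F_j}\int_0^1f({\bf b}+u(y-{\bf b}))\,u^{n-1}du\,d\sigma(y).
\end{equation}
The lower bound in (2) below follows the argument of Zhou and Zhu \cite{zz}.

\begin{lem}\label{elem}
\begin{enumerate}
\item We have $\frac1{n+1}\le\ell_j({\bf b})\le d$, $\ \frac1d\le s\le n(n+1)$ and $\tau\le nd$.
\item With $h=\max_j\ell_j({\bf b})$, we have $\frac{n+1}{hs}-1\le\delta\le\frac1n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The barycenter satisfies $\ell_j({\bf b})\ge\max_\Delta\ell_j/(n+1)\ge1/(n+1)$. The other bounds on $\ell_j({\bf b})$ and $s$ follow from $n\vol(\Delta)=\sum\ell_j({\bf b})\sigma(F_j)$ and $\sigma(F_j)\ge1/(n-1)!$.

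Let $\Gamma$ be an invariant curve with normal bundle $\bigoplus\mathcal O(a_i)$. The $i$-th two-dimensional face through the corresponding edge contains a parallel lattice segment of length $L\cdot\Gamma-a_i$. A lattice segment in $\Delta$ has length at most $d$. Hence $K_X\cdot\Gamma=-2-\sum a_i\le nd$, and so $\tau\le nd$.

(2) For $f\in\mathcal C$ we have $f({\bf b}+u(y-{\bf b}))\le uf(y)$. So \eqref{polar} gives $(n+1)\int_\Delta f\le h\int_{\partial\Delta}f$. For the upper bound take $f({\bf b}+u(y-{\bf b}))=u$.
\end{proof}

From now on we work on $P=k\Delta$, and $\ell_j$, $F_j$, ${\bf b}$ and $\mathcal C$ refer to $P$. For a function $f$ on $P$ put
\[
S(f)=\sum_{a\in P\cap\Z^n}f(a),\qquad I(f)=\int_Pf\,dv,\qquad B(f)=\int_{\partial P}f\,d\sigma .
\]
Rescaling gives $B(1)/I(1)=s/k$ and
\begin{equation}\label{scale}
1+\delta=\inf_{\mathcal C}\frac{kB(f)}{sI(f)},\qquad
\delta_k=\inf_{\mathcal C}\frac{2k}{s}\Big(\frac{S(f)}{I(f)}-\frac{S(1)}{I(1)}\Big).
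\end{equation}

\section{Chow stability of polarized toric manifolds at a given level}

As in \cite{ly}, we localize lattice sums by a partition of unity. To keep the constants independent of $P$, we adapt it to the Macbeath regions of a slightly larger polytope. Fix $r$ with
\begin{equation}\label{r}
0<r\le\frac{k}{2(n+1)\tau},\qquad\text{and put}\qquad\eta=\frac{n+1}{r}.
\end{equation}
Let $\lambda_j=\ell_j+r$ and $Q=\{\lambda_j\ge0\text{ for all }j\}$. This is the polytope of $kL-rK_X$. It has the same normal fan as $P$, and its edges have lattice length at least $k-r\tau\ge(n+1)r$. For $x$ in the interior of $Q$ define
\[
\|\xi\|_x=\max_j\frac{|\langle v_j,\xi\rangle|}{\lambda_j(x)},\qquad
U(x,\theta)=\{y\mid\|y-x\|_x\le\theta\}.
\]
If $y\in U(x,\theta)$, then
\begin{equation}\label{slow}
(1-\theta)\lambda_j(x)\le\lambda_j(y)\le(1+\theta)\lambda_j(x)\quad\text{for all }j.
\end{equation}

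The next lemma shows that $P$ is a standard orthant in each of these regions, and that the region is large in every coordinate direction.

\begin{lem}\label{chart}
For each $x\in P$ there is a vertex $w$ of $P$, with primitive edge vectors $e_1,\dots,e_n$, such that
\begin{enumerate}
\item $\|e_i\|_x\le\eta$ for all $i$;
\item $\ell_j>0$ on $U(x,1/2)$ whenever $w\notin F_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x$ as a convex combination of at most $n+1$ vertices, and let $w$ have weight at least $1/(n+1)$. If $w\notin F_j$, then $\ell_j(w)\ge k$, so $\lambda_j(x)\ge k/(n+1)+r\ge3r$. Now \eqref{slow} gives (2).

The choice of $w$ also gives $\lambda_j(w)\le(n+1)\lambda_j(x)$ for all $j$. Clearly $w+re_i\in Q$. The vertex of $Q$ corresponding to $w$ is $w'=w-r\sum_le_l$, and its edges have length at least $(n+1)r$. Hence $w-re_i=w'+r\sum_{l\ne i}e_l$ lies in $Q$ as well. Therefore $r|\langle v_j,e_i\rangle|\le\lambda_j(w)$, which proves (1).
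\end{proof}

The following is the usual construction for a slowly varying norm \cite[\S1.4]{h}.

\begin{lem}\label{part}
There are finitely many points $x_\alpha\in P$ and smooth functions $0\le\rho_\alpha\le1$, supported in $U(x_\alpha,1/8)$, with the following properties. We have $\sum\rho_\alpha=1$ on $P$. No point lies in more than $C$ of the sets $U(x_\alpha,1/2)$. For every vector $\xi$,
\[
|\partial_\xi\rho_\alpha|\le C\|\xi\|_{x_\alpha},\qquad|\partial_\xi^2\rho_\alpha|\le C\|\xi\|_{x_\alpha}^2 .
\]
\end{lem}

\begin{proof}
Take a maximal family $x_\alpha\in P$ for which the sets $U(x_\alpha,1/64)$ are disjoint. By \eqref{slow}, the sets $U(x_\alpha,1/16)$ cover $P$. If $y\in U(x_\alpha,1/2)$, then $\|\cdot\|_y$ and $\|\cdot\|_{x_\alpha}$ agree within a factor $2$. The number of such $\alpha$ is thus bounded by comparing volumes of $\|\cdot\|_y$-balls.

By John's theorem and mollification, there are functions $0\le\varphi_\alpha\le1$, equal to $1$ on $U(x_\alpha,1/16)$ and supported in $U(x_\alpha,1/8)$, which obey the derivative bounds. Put $\rho_\alpha=\varphi_\alpha\prod_{\beta<\alpha}(1-\varphi_\beta)$. Near any point only boundedly many factors are nonconstant, and their norms are comparable. So $\rho_\alpha$ obeys the derivative bounds too.
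\end{proof}

For a function $\phi$ on $[0,\infty)$ let $T\phi=\frac12\phi(0)+\sum_{i\ge1}\phi(i)$.

\begin{lem}\label{oned}
Let $0\le\rho\le1$ be smooth on $[0,\infty)$ and vanish outside $[a,b]\subset[0,\infty)$. Assume $|\rho'|\le C\eta$ and $|\rho''|\le C\eta^2$. Put $h=1/(8\eta)$, $J=[a-h,b+h]$ and $J_+=J\cap[0,\infty)$.
\begin{enumerate}
\item If $f\ge0$ is convex on $J_+$, then
\[
T(\rho f)-\int_0^\infty\rho f\ge-C\eta^2\int_{J_+}f-C\eta f(0),
\]
where the last term is omitted if $0\notin J$.
\item If $f\ge0$ is convex on $J$, then $|T(\rho f)-\int_0^\infty\rho f|\le C\eta^2\int_Jf$.
\end{enumerate}
\end{lem}

\begin{proof}
By approximation we may assume that $f$ is smooth. With $\beta(t)=\frac12\{t\}(1-\{t\})\in[0,1/8]$, we have
\[
T(\rho f)-\int_0^\infty\rho f=\int_a^b\beta\,(\rho''f+2\rho'f'+\rho f'').
\]
Convexity gives $\int_a^b|f'|\le2\max_{[a,b]}f$. It also gives $\max_{[a,b]}f\le f(a')+f(b')$ whenever $a'\le a$ and $b\le b'$ lie in the domain of $f$.

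For (1), average over $b'\in[b,b+h]$. Average also over $a'\in[a-h,a]$ if $0\notin J$, and take $a'=0$ otherwise. Then drop the term $\rho f''\ge0$.

For (2), the same averaging shows that $M=\max_{[a-h/2,b+h/2]}f$ is at most $C\eta\int_Jf$. Since $|f'|\le2M/h$ on $[a,b]$, we also get $\int_a^bf''\le C\eta^2\int_Jf$.
\end{proof}

\begin{thm}\label{trap}
Assume \eqref{r}, and let $\eta$ be smaller than a suitable constant depending only on $n$.
\begin{enumerate}
\item If $f\ge0$ is convex on $P$, then
\[
S(f)\ge(1-C\eta^2)I(f)+(\tfrac12-C\eta)B(f).
\]
\item If $f\ge0$ is convex on $Q$, then
\[
|S(f)-I(f)-\tfrac12B(f)|\le C\eta^2\int_Qf\,dv.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Assume $n\eta\le1/4$. For $a\in P\cap\Z^n$ let $c(a)$ be the number of facets containing $a$. Put
\[
S_0=\sum_a2^{-c(a)}f(a),\quad S_1=\sum_ac(a)2^{1-c(a)}f(a),\quad S_\partial=\sum_{c(a)\ge1}f(a).
\]
Fix $\alpha$ and write $U_\theta=U(x_\alpha,\theta)$. Use the lattice coordinates given by Lemma \ref{chart} for $x_\alpha$. In $U_{1/2}$ the polytope $P$ coincides with $[0,\infty)^n$, and $2^{-c(a)}$ is the weight of $a$ in $T^{\otimes n}$. If $\Lambda$ is Lebesgue measure on $[0,\infty)$, then
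\begin{equation}\label{tele}
T^{\otimes n}-\Lambda^{\otimes n}=\sum_{i=1}^n\Lambda^{\otimes(i-1)}\otimes(T-\Lambda)\otimes T^{\otimes(n-i)} .
\end{equation}
We apply this to $\rho_\alpha f$, and use Lemma \ref{oned} on each coordinate half-line meeting $U_{1/8}$. The corresponding intervals $J$ lie in $U_{1/4}$.

(1) The errors are $C\eta^2$ and $C\eta$ times the integrals of $f$ over $U_{1/4}$ against
\[
\Lambda^{\otimes i}\otimes T^{\otimes(n-i)}\quad\text{and}\quad
\Lambda^{\otimes(i-1)}\otimes\epsilon_0\otimes T^{\otimes(n-i)}
\]
respectively, where $\epsilon_0$ is the unit mass at $0$. These measures are sums of Lebesgue measures on unit lattice cubes, with weights at most $1$. For the second measure the cubes lie on the boundary of the orthant. A cube meeting $U_{1/4}$ lies in $U_{1/2}$, and the integral of $f$ over it is at most the mean of $f$ at its vertices. Summing over $\alpha$ and using bounded overlap, we obtain
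\[
S_0\ge I(f)-C\eta^2S(f)-C\eta S_\partial .
\]
The same argument within each coordinate hyperplane gives $S_1\ge B(f)-C\eta S_\partial$. Since $c2^{1-c}\le1$ for integers $c$, we have $S_1\le S_\partial$. Hence $S_\partial\ge(1-C\eta)B(f)$. Finally $S(f)\ge S_0+\frac12S_\partial$, so
\[
(1+C\eta^2)S(f)\ge I(f)+(\tfrac12-C\eta)S_\partial ,
\]
and (1) follows.

(2) Let $\nu$ be a product of Lebesgue measures on $\R$, counting measures on $\Z$, and $p$ copies of $\epsilon_0$. Then
\begin{equation}\label{mixed}
\int_{U_{1/4}}f\,d\nu\le C\eta^p\int_{U_{1/2}}f\,dv .
\end{equation}
Indeed, $f(y)$ is at most the mean of $f$ over a box centered at $y$. Take its sides to be $0$, $1$ and $1/(4n\eta)$ in the three kinds of directions. For $y\in U_{1/4}$ this box lies in $U_{1/2}$, and integrating against $\nu$ gives \eqref{mixed}.

By \eqref{tele}, Lemma \ref{oned}(2) and \eqref{mixed}, both $|S_0-I(f)|$ and $|S_1-B(f)|$ are at most $C\eta^2\int_Qf$. The difference $S(f)-S_0-\frac12S_1$ involves only points with $c(a)\ge2$. It obeys the same bound by \eqref{mixed} with $p=2$.
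\end{proof}

Since $\ell_j({\bf b})\ge k/(n+1)\ge r$, we have $Q\subset{\bf b}+2(P-{\bf b})$. So Theorem \ref{trap}(2) with $f=1$ gives
\begin{equation}\label{ehr}
\Big|\frac{S(1)}{I(1)}-1-\frac{s}{2k}\Big|\le C\eta^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Take $r=k/(2(n+1)\tau)$, so that $\eta=2(n+1)^2\tau/k$. For $f\in\mathcal C$, Theorem \ref{trap}(1), \eqref{scale} and \eqref{ehr} give
\[
\frac{2k}s\Big(\frac{S(f)}{I(f)}-\frac{S(1)}{I(1)}\Big)\ge(1-C\eta)(1+\delta)-1-\frac{Ck\eta^2}{s}.
\]
As $\delta\le1$, $\tau\ge1$ and $s\le n(n+1)$, the right side is at least $\delta-C\tau^2/(sk)$.

(2) Put $t=k^{-1/3}$ and $r=tk/(n+1)$, so that $\eta=(n+1)^2k^{-2/3}$. Condition \eqref{r} holds for $k\ge Cd^3$ because $\tau\le nd$. Given $\delta<\delta'<2$, choose $f\in\mathcal C$ with $kB(f)\le(1+\delta')sI(f)$. Set
\[
g(x)=f({\bf b}+(1-t)(x-{\bf b})).
\]
This function is defined on $Q$, since $t\ell_j({\bf b})\ge r$. We have $g\le f$ on $P$ and $\int_Qg\le2^nI(f)$. By \eqref{polar} and $\ell_j({\bf b})\le kd$,
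\[
I(g)\ge\int_{{\bf b}+(1-t)(P-{\bf b})}f\,dv\ge I(f)-tkd\,B(f)\ge(1-Ctd)I(f).
\]
We may assume $Ctd\le1/2$, so $g|_P\in\mathcal C$. Theorem \ref{trap}(2) and \eqref{ehr} now yield
\[
\delta_k\le\frac{kB(g)}{sI(g)}-1+\frac{Ck\eta^2}{s}\le\delta'+Ctd+\frac{Ck^{-1/3}}{s}.
\]
Use $1/s\le d$ and let $\delta'\to\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{elem} we have $|\delta|\le1$ and $\tau/C\le\tau^2/s\le n^2d^3$. Hence Theorem \ref{main} shows that $\delta_k$ has the sign of $\delta$ in the ranges stated in (1) and (2). These two parts follow from Propositions \ref{chow} and \ref{csck}.

In (3), the stated inequality implies $\delta>0$ by Theorem \ref{main}(2). Conversely, if $\delta>0$, it holds for large $k$ by Theorem \ref{main}(1).
\end{proof}

\section{Polarized toric surfaces and examples}

For polygons, the interior error in Theorem \ref{trap}(1) can be eliminated.

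\begin{thm}\label{trap2}
Let $n=2$ and $k\ge8$. For every convex $f\ge0$ on $P$,
\[
S(f)\ge I(f)+\Big(\frac12-\frac{\tau+18}{6k}\Big)B(f).
\]
\end{thm}

We peel $P$ by its adjoint polygons $P_t=\{\ell_j\ge t\text{ for all }j\}$. These are the onion skins of \cite{hs} and the tropical wave fronts of \cite{ms}. Let $t^*$ be the largest $t$ with $P_t\ne\emptyset$, and put $N=\lfloor t^*\rfloor$. Then $t^*\ge\min_j\ell_j({\bf b})\ge k/3$, so $N\ge k/4$ for $k\ge8$.

We first recall how $P_t$ evolves. At each time it is the polygon of a nef divisor on a smooth toric surface, which is initially $X$. Each ray $e$ of the current fan has an invariant curve $D_e$ and an edge of lattice length $l_e(t)\ge0$, and
\[
l_e'(t)=-\kappa_e,\qquad\kappa_e=-K\cdot D_e=2+D_e^2 .
\]
Suppose that $l_e$ vanishes at a time $t_0<t^*$ and $\kappa_e>0$. Since $P_{t_0}$ has positive area, the Hodge index theorem gives $D_e^2=-1$. If $a,b$ are the neighboring rays, then $\ell_e-t_0=(\ell_a-t_0)+(\ell_b-t_0)$. So the inequality $\ell_e\ge t$ is redundant from then on, and we blow $D_e$ down. This raises $\kappa_a$ and $\kappa_b$ by $1$. Several blow-downs may be performed successively at the same time.

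Lengths are integers at integer times, and a $(-1)$-curve shrinks at unit speed. Hence blow-downs occur only at integer times, and none occurs before time $k$. In particular $P_0,\dots,P_N$ have integer vertices. Let $z_1,z_2,\dots$ be the points to which edges collapse in the blow-downs before time $N$. At time $N$ we keep the fan used on $(N-1,N)$.

\begin{proof}[Proof of Theorem \ref{trap2}]
We may assume that $f$ is smooth. Let $m_e(t)$ be the mean of $f$ on the edge $e$ of $P_t$, or its value there if the edge is a point. For a two-dimensional cone $\gamma$ of the current fan let $x_\gamma(t)$ be the corresponding vertex. Put
\[
G(t)=\sum_el_e(t)m_e(t),\quad\Psi(t)=\sum_e\kappa_em_e(t),\quad\Phi(t)=\sum_\gamma f(x_\gamma(t)).
\]
Then $G(0)=B(f)$, and $\sum_em_e\le\Phi$ by convexity.

\emph{Step 1: the vertices.} The velocity of $x_\gamma$ is the sum of the two primitive edge vectors at $x_\gamma$. Group the terms of $\Phi'$ by edges. Each edge contributes the derivative of $f$ along it at its initial point minus that at its end point, which is at most $0$. At the $i$-th blow-down two coinciding vertices are replaced by one, so $\Phi$ drops by $f(z_i)$. Therefore $\Phi(N)+\sum_if(z_i)\le\Phi(t)$ for $0\le t\le k/4$.

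For such $t$, the vertex starting at $w$ with edge vectors $e_1,e_2$ is the midpoint of $w+2te_1$ and $w+2te_2$. These points sweep out non-overlapping parts of $\partial P$. Using convexity and averaging over $t$, we get
\begin{equation}\label{vert}
\Phi(N)+\sum_if(z_i)\le\frac{B(f)}k .
\end{equation}

\emph{Step 2: the layers.} Consider a trapezoid of lattice height one whose parallel sides have lengths $l_0,l_1$ and means $m_0,m_1$. The mean of $f$ on a parallel slice is a convex function of the height. So the integral of $f$ over the trapezoid is at most
\begin{equation}\label{layer}
\tfrac12(l_0m_0+l_1m_1)-\tfrac16(l_1-l_0)(m_1-m_0).
\end{equation}
Between consecutive integer times each edge sweeps out such a trapezoid, with $l_1-l_0=-\kappa_e$. At the $i$-th blow-down $\Psi$ changes by $m_a+m_b-f(z_i)\ge-f(z_i)$. Summing \eqref{layer} over all edges and layers gives
\begin{equation}\label{shell}
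\int_{P\setminus P_N}f\le\frac{G(0)}2+\sum_{t=1}^{N-1}G(t)+\frac{G(N)}2
+\frac16\Big(\Psi(N)-\Psi(0)+\sum_if(z_i)\Big).
\end{equation}

\emph{Step 3: the core.} Let $\varepsilon=1$ if $\dim P_N=2$, and $\varepsilon=0$ otherwise. We claim that
\begin{equation}\label{core}
\int_{P_N}f+\frac{\Psi(N)}6\le\frac\varepsilon2G(N)+3\Phi(N).
\end{equation}
As $P_{N+1}$ is empty, the interior of $P_N$ in $\R^2$ contains no lattice point. By the classification of such polygons \cite{r}, there are four cases.

If $P_N$ is a point $z$, then $\Psi=K^2f(z)\le9f(z)\le3\Phi$.

If $P_N$ is a unimodular triangle or twice one, then the surface is a blow-up of $\mathbb P^2$ and all $\kappa_e\le3$. Thus $\Psi\le3\Phi$, and also $\int_{P_N}f\le2\Phi$.

If $P_N$ is a segment, then the surface is fibered over $\mathbb P^1$. Its two invariant sections satisfy $D_0^2+D_1^2\le0$ and $m_0=m_1$. The other invariant curves lie in fibers and have $\kappa_e\le2$. Thus $\Psi\le2\Phi$.

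In the remaining case $P_N$ is a trapezoid of height one with $l_0+l_1\ge2$. Both normals of the strip containing it are rays of the fan. This is true even if $l_0$ or $l_1$ vanishes, since the normal then belongs to the Hilbert basis of the cone at the apex. So the surface is again fibered, with sections $D_0,D_1$. The two neighbors of $D_0$ cut out a segment of length $l_0-D_0^2$ on the opposite line. Hence $D_0^2\le l_0-l_1$, and likewise $D_1^2\le l_1-l_0$. It follows that $\Psi\le2\Phi+(l_1-l_0)(m_1-m_0)$. Together with \eqref{layer} this proves \eqref{core}.

\emph{Step 4: conclusion.} Each lattice point of $P$ lies on exactly one $\partial P_t$ with $t\in\{0,\dots,N\}$. The trapezoid rule along the edges gives
\[
S(f)\ge\sum_{t=0}^{N-1}G(t)+\frac{1+\varepsilon}2G(N),
\]
since $G$ counts a segment twice. Comparing with \eqref{shell} and \eqref{core}, we find
\[
S(f)\ge I(f)+\frac{B(f)}2+\frac{\Psi(0)}6-\frac16\sum_if(z_i)-3\Phi(N).
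\]
On $X$ we have $\kappa_e\ge-\tau l_e(0)/k$, so $\Psi(0)\ge-\tau B(f)/k$. Now apply \eqref{vert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
By Pick's formula and $B(1)\ge3k$,
\[
\frac{S(1)}{I(1)}\le1+\frac s{2k}\Big(1+\frac2{3k}\Big).
\]
Theorem \ref{trap2}, \eqref{scale} and $\delta\le1/2$ give
\[
\delta_k\ge\Big(1-\frac{\tau+18}{3k}\Big)(1+\delta)-1-\frac2{3k}\ge\delta-\frac{\tau+20}{2k}.
\]
The last assertion follows from Propositions \ref{chow} and \ref{csck}.
\end{proof}

We finish with the examples. In both families the origin is the only point fixed by the lattice symmetries of $\Delta$. Hence ${\bf b}=0$, the Futaki invariant vanishes, and \eqref{ono} holds for all $k$.

Let $\sigma_1$ be the total measure of the facets of $\Delta$ at maximal lattice distance $h$ from the origin, and $\sigma_2$ that of the other facets. We will arrange that
\begin{equation}\label{dom}
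\sigma_2\le\sigma_1/(2n).
\end{equation}
Since $h\sigma_1\le n\vol(\Delta)\le h(\sigma_1+\sigma_2)$, this gives $n\le hs\le n+\frac12$. Then $\delta\ge1/(2n+1)$ by Lemma \ref{elem}(2), and a cscK metric exists by Proposition \ref{csck}.

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) For an integer $q\ge2$ put $w=10q$ and
\[
\Delta=\Big\{(x,y)\ \Big|\ |y|\le w,\ |x|\le1+\sum_{j=1}^q\big(w-\max(|y|,j)\big)\Big\}.
\]
The normals are $(0,\pm1)$ and $(\pm1,j)$ with $|j|\le q$, so $\Delta$ is Delzant. The two horizontal edges have length $2$ and self-intersection $-2q$. All other edges have self-intersection $-1$ or $-2$. Hence $\tau=q-1$. Here $h=1+qw$, $\sigma_1=36q$ and $\sigma_2=4q+4$, so \eqref{dom} holds.

On $k\Delta$ take $f=\max(0,y-kw+1)$. Then $S(f)=2k+1$ and $I(f)=k+q/3$, while $S(1)>I(1)$. The Chow weight of $f$ is therefore negative when $k\le q/3-1=(\tau-2)/3$.

(2) Let first $n=2m+1$ with $m\ge2$. For integers $w\ge2$ and $q\ge1$ put
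\[
\Delta=\{(x,y,u)\in\R^m\times\R^m\times\R\mid|u|\le w-1,\ |x_i|\le q(w+u),\ |y_i|\le q(w-u)\}.
\]
This Delzant polytope defines a $\mathbb P^1$-bundle over $(\mathbb P^1)^{2m}$, of the symmetric kind used by Koiso and Sakane \cite{ks}. Moving all facets outwards by the same distance less than $1$ preserves the fan, so $\tau=1$.

We have $h=qw$, $\sigma_1\asymp q^{2m-1}w^{2m}$ and $\sigma_2\asymp q^{2m}w^m$. Here and below the implied constants depend only on $m$. Thus \eqref{dom} holds if $q=\lfloor c_0w^m\rfloor$, with $c_0>0$ a small constant and $w$ large. Then $s\asymp w^{-(m+1)}$.

We test the function $|u|$ on $k\Delta$. Put
\[
W=kw,\qquad W'=W-k,\qquad p(u)=(W^2-u^2)^m,
\]
and let $\mu\le W$ be the mean of $|u|$ on $k\Delta$. The slice at height $u$ has volume $(2q)^{2m}p(u)$. For $u\in\Z$ it contains $(2q)^{2m}((W+\frac1{2q})^2-u^2)^m$ lattice points. So the Chow weight is a positive multiple of
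\begin{equation}\label{hinge}
\sum_{|u|\le W'}(|u|-\mu)p(u)+O(W^{2m+1}/q).
\end{equation}
Let $\phi(u)=(u-\mu)p(u)$. Then $\int_0^{W'}\phi=0$ and $\phi'(0)=W^{2m}$. Both $\phi(W')$ and $\phi'(W')$ are $O(k^mW^{m+1})$, and $\int_0^{W'}|\phi^{(4)}|=O(W^{2m-2})$. By the Euler--Maclaurin formula on $[0,W']$, the expression \eqref{hinge} equals
\[
W^{2m}\Big(-\frac16+O\big(kw^{1-m}+W^{-2}\big)\Big).
\]
For large $w$ this is negative whenever $k\le c_1w^{m-1}$, with $c_1>0$ a small constant. Since $w^{m-1}\asymp s^{-(m-1)/(m+1)}$, the assertion follows from Proposition \ref{chow}.

For $n=2m+2$ take $\Delta\times[-qw,qw]$, decreasing $c_0$ if necessary. The two new facets are at distance $h$ from the origin. The value of $\tau$ and the sign of the Chow weight of $|u|$ are unchanged.
\end{proof}

\end{document}
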